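# Least and greatest matchings: a short proof of Jelínek's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelínek proved that, among the matchings with a prescribed set of left endpoints, as many avoid the pattern $M_{132}$ as avoid all the cyclic chains $C_3,C_4,\dots$. We give a one-page proof from the definitions. Group the matchings according to the part of the line covered, at each time, by the arcs that have already closed. In each group, the lexicographically least matching is the only one avoiding $M_{132}$, and the greatest is the only one avoiding the cyclic chains. The same argument also gives Jelínek's theorem on $M_{231}$-avoiding matchings and Dyck paths.

## 1. Introduction

A *matching* is a partition of $\{1,\dots,2m\}$ into pairs, written as *arcs* $(a,b)$ with $a<b$. We call $a$ an *opener* and $b$ a *closer*, and write $M(b)$ for the opener joined to $b$ in the matching $M$. The *base* of $M$ is the Dyck word with $0$ at each opener and $1$ at each closer.

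A matching *contains* a pattern if some of its arcs form an order-isomorphic copy of the pattern, and *avoids* it otherwise. Let $g(w,\mathcal F)$ be the number of matchings with base $w$ that avoid every pattern in $\mathcal F$. The main patterns are

$$M_{132}=\{(1,4),(2,6),(3,5)\}$$

and the *cyclic chains*

$$C_r=\{(2i-1,\,2i+2):1\le i<r\}\cup\{(2,\,2r-1)\},\qquad \mathcal C=\{C_r:r\ge3\}.$$

**Theorem 1** (Jelínek [7, Theorem 1]). *For every Dyck word $w$, we have $g(w,M_{132})=g(w,\mathcal C)$.*

### Previous proofs

Jelínek builds both families one vertex at a time. His proof has four stages:

1. Characterize, for each family, the partial matchings that can be completed, using a completion algorithm.
2. Partition the unmatched openers into blocks, by a separate rule for each family.
3. Determine, for each family, the possible next steps and their effect on the blocks.
4. Construct recursively an isomorphism of the two generating trees that preserves the list of block sizes.

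The details of stages 1 and 3 for $\mathcal C$ are omitted there as analogous to those for $M_{132}$. The resulting bijection is used again in [6]. I know of no other proof of Theorem 1.

Theorem 1 immediately implies the shape-Wilf-equivalence theorem of Stankova and West [9], which is Corollary 4(a) below. Bloom and Saracino [4] gave a simpler proof of that consequence than the one in [9]. They label the border of a Ferrers board by lengths of longest increasing subsequences, give an algorithm that reconstructs an avoiding rook placement from its labels, and characterize the possible labellings by two inductions with case analysis. They do not treat $\mathcal C$. The 2026 paper of Arsenyan and Jelínek [1] lists [9], [7] and [4] as the known proofs of the Stankova–West theorem.

### What is new

We define one equivalence relation on *all* matchings with base $w$ and prove the following.

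> The $M_{132}$-avoiding matchings are exactly the least members of the classes, and the $\mathcal C$-avoiding matchings are exactly the greatest members.

Both sides of Theorem 1 therefore count the classes. The proof consists of one exchange of endpoints and one look at a minimal cover of an interval. It needs no completion algorithms, blocks, generating trees or recursive construction, and it treats both families at once. All of it is in Section 2, which uses no outside result.

Two earlier ideas should be credited. Jelínek's blocks for $\mathcal C$ are defined by covering the gap between two openers with a chain of arcs, and he notes the shape of a minimal chain. Our new step is to record the covered set itself, for arbitrary matchings, and to observe that it is invariant under an exchange of endpoints. The plan of finding one avoider of each kind in every class goes back to Simion and Schmidt [8]. Their classes, the permutations with given left-to-right minima, are our classes for $w=0^m1^m$. The novelty claimed here is the proof and the extremal description, not the resulting bijection.

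## 2. The proof

Fix a base $w$ of length $2m$. All matchings in this section have base $w$, and $[a,b]$ denotes a closed interval of **real** numbers. For $t=0,1,\dots,2m$, put

$$S_t(M)=\bigcup_{(a,b)\in M,\ b\le t}[a,b].$$

The sequence $(S_t(M))_t$ is the *shadow* of $M$. Matchings with the same shadow form a *class*. Order the matchings lexicographically: $M<N$ if $M(j)<N(j)$ at the first closer $j$ where they differ.

Call two arcs $(x,j),(y,k)$ of $M$ with $j<k$ *tied* if the closed interval between $x$ and $y$ lies in $S_{j-1}(M)$. In words, the gap between their openers is covered by arcs that close before both of them. This forces $x,y<j$. The pair is a *tied crossing* if $x<y$, and a *tied nesting* if $y<x$.

**Lemma 2.** *A matching $M$ has a tied nesting if and only if its class has a smaller member. It has a tied crossing if and only if its class has a larger member.*

*Proof.* Let $(x,j),(y,k)$ be tied in $M$, with $j<k$. Replace them by $(y,j),(x,k)$ to obtain a matching $N$ with the same base. For $t<j$, the set $S_t$ does not involve these arcs. For $t\ge j$, it could change only between $x$ and $y$, but that interval stays covered by the arcs closing before $j$. So $N$ is in the class of $M$. The two matchings first differ at $j$, so $N<M$ if the pair was a nesting, and $N>M$ if it was a crossing.

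Conversely, let $N\ne M$ be in the class of $M$. Let $j$ be the first closer where they differ, and put $x=M(j)$, $y=N(j)$ and $S=S_{j-1}(M)=S_{j-1}(N)$. The equality $S_j(M)=S_j(N)$ reads

$$S\cup[x,j]=S\cup[y,j].\tag{1}$$

Hence the closed set $S$ contains the interval between $x$ and $y$. The matchings $M$ and $N$ have the same arcs closing before $j$, and none of these uses $y$. So the arc $(y,k)$ of $M$ has $k>j$, and $(x,j),(y,k)$ are tied in $M$. They form a nesting if $N<M$, and a crossing if $N>M$. ∎

**Lemma 3.** *A matching has a tied nesting if and only if it contains $M_{132}$. It has a tied crossing if and only if it contains some $C_r$.*

*Proof.* In a copy of $M_{132}$, the nested arcs corresponding to $(2,6)$ and $(3,5)$ are tied by the third arc. In a copy of $C_r$, the crossing arcs corresponding to $(2,2r-1)$ and $(2r-3,2r)$ are tied by the other $r-2$ arcs, which close earlier and cover everything from vertex $1$ to vertex $2r-2$ of the copy.

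Conversely, take a tied pair, and call its openers $u<v$ and its closers $j<k$. Choose a minimal family of arcs that close before $j$ and whose intervals cover $[u,v]$. Each of these intervals meets $[u,v]$, and none contains another. So we can list the arcs as $(a_1,b_1),\dots,(a_p,b_p)$ with both coordinates increasing. All the endpoints involved are distinct, and their order is forced:

- Since $[u,v]$ is covered, $a_1<u$, $v<b_p$, and $a_{i+1}<b_i$ for $1\le i<p$.
- Since no interval is redundant, for $p\ge2$ we have $u<a_2$, $b_{p-1}<v$, and $b_{i-1}<a_{i+1}$ for $1<i<p$.

Let $(a_{p+1},b_{p+1})$ be the arc with opener $v$. The inequalities above say that

$$a_1<u<a_2<b_1<a_3<b_2<\dots<a_{p+1}<b_p<j<k.\tag{2}$$

(For $p=1$ this reads $a_1<u<a_2<b_1<j<k$.)

If the tied pair is a crossing, then $b_{p+1}=k$. By (2), the arcs $(a_1,b_1),\dots,(a_{p+1},b_{p+1})$ and $(u,j)$ form $C_{p+2}$.

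If it is a nesting, then $b_{p+1}=j$. By (2), $a_1<u<a_2<b_1<b_2<k$, so the arcs $(a_1,b_1),(u,k),(a_2,b_2)$ form $M_{132}$. ∎

**Proof of Theorem 1.** By Lemmas 2 and 3, a matching avoids $M_{132}$ exactly when it is the least member of its class, and avoids $\mathcal C$ exactly when it is the greatest. So $g(w,M_{132})$ and $g(w,\mathcal C)$ both equal the number of classes. ∎

## 3. The bijection and the corollaries

**An explicit bijection.** Start with an $M_{132}$-avoiding matching. As long as there is a tied crossing, choose any one and exchange its two openers. Each exchange moves up within the class. The process therefore ends at the unique $\mathcal C$-avoiding member, whatever choices are made. Exchanging the openers of tied nestings gives the inverse map.

**Example.** Take $w=00010111$ and write a matching as the word $M(4)M(6)M(7)M(8)$. The class of $C_4$ is given by $S_t=[1,t]$ for $t=4,6,7,8$. Its members are

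$$1235<1253<1325<1352.$$

The first avoids $M_{132}$, the third is $C_4$, and the last avoids $\mathcal C$.

The other conclusions of [7, Section 2] follow as well. Put $M_{213}=\{(1,5),(2,4),(3,6)\}$ and $M_{123}=C_3$. The *generating tree* of a family of matchings with base $w$ has as its nodes at level $t$ the restrictions of these matchings to $\{1,\dots,t\}$. The parent of a node is its restriction to $\{1,\dots,t-1\}$.

**Corollary 4.** *Let $w$ be a Dyck word.*

*(a) $g(w,M_{132})=g(w,M_{213})$.*

*(b) $g(w,M_{132})\le g(w,M_{123})$. For each $m\ge4$, the inequality is strict for some $w$ of length $2m$.*

*(c) The generating trees of the $M_{132}$-avoiding and the $\mathcal C$-avoiding matchings with base $w$ are isomorphic.*

*Proof.* Parts (a) and (b) are deduced as in [7].

(a) Reflecting the line fixes each $C_r$ and interchanges $M_{132}$ and $M_{213}$. If $\bar w$ is the base of the reflected matchings, then

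$$g(w,M_{132})=g(w,\mathcal C)=g(\bar w,\mathcal C)=g(\bar w,M_{132})=g(w,M_{213}).$$

(b) A matching that avoids $\mathcal C$ avoids $C_3=M_{123}$. For $m\ge4$, the crossing graph of $C_m$ is a cycle of length $m$, so $C_m$ avoids $M_{123}$. The inequality is therefore strict for the base of $C_m$.

(c) The restriction of a matching to $\{1,\dots,t\}$ determines $S_1,\dots,S_t$. Within either family the converse also holds. Indeed, suppose two matchings first differ at a closer $j\le t$ but have the same $S_j$. The second paragraph of the proof of Lemma 2 uses only this, and gives a tied crossing in the smaller matching and a tied nesting in the larger. By Lemma 3, they cannot belong to the same family. Since each family realizes every shadow, both trees are isomorphic to the tree of initial segments $(S_1,\dots,S_t)$ of shadows. ∎

## 4. The same argument for $M_{231}$

The other theorem of [7] concerns the patterns

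$$M_{231}=\{(1,5),(2,6),(3,4)\},\qquad M_{321}=\{(1,6),(2,5),(3,4)\}.$$

The equality $g(w,M_{231})=g(w,M_{321})$ also follows from Backelin, West and Xin [2]. Bloom and Elizalde [3] have already simplified Jelínek's bijection with Dyck paths, and the path used below is essentially theirs. We include the proof to show that Lemma 2 accounts for both theorems.

**Theorem 5** ([7, Theorem 11 and Corollary 12]). *Both $g(w,M_{231})$ and $g(w,M_{321})$ equal the number of Dyck paths of the same length as $w$ that never go above the path of $w$.*

*Proof.* In the definition of $S_t$, replace the interval $[a,b]$ by $[0,a]$, and define shadows, classes and ties accordingly. Lemma 2 holds with the same proof, equation (1) becoming $S\cup[0,x]=S\cup[0,y]$.

Now arcs $(x,j),(y,k)$ with $j<k$ are tied exactly when some arc $(a,b)$ satisfies $\max(x,y)<a<b<j$. So having a tied crossing means containing $M_{231}$, and having a tied nesting means containing $M_{321}$. Both numbers in the theorem therefore equal the number of shadows.

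Let $\lambda_i$ be the number of openers before the $i$-th closer. A matching with base $w$ amounts to a permutation $\sigma$ of $\{1,\dots,m\}$ with $\sigma(i)\le\lambda_i$, where the $i$-th closer is joined to the $\sigma(i)$-th opener. Its shadow records exactly the numbers $p_i=\max(\sigma(1),\dots,\sigma(i))$. These satisfy

$$p_1\le\dots\le p_m,\qquad i\le p_i\le\lambda_i.\tag{3}$$

Every integer sequence satisfying (3) occurs: for $i=1,\dots,m$, let $\sigma(i)$ be the largest unused number in $\{1,\dots,p_i\}$, which exists because $p_i\ge i$. Finally, read $p_i$ as the number of up-steps before the $i$-th down-step of a path. Then (3) describes precisely the Dyck paths that never go above the path of $w$. ∎

Chen, Deng, Du, Stanley and Yan [5] put the same paths in bijection with the $M_{123}$-avoiding matchings with base $w$. Composing with their bijection, as is done in [7], gives a bijection between the $M_{231}$-avoiding and the $M_{123}$-avoiding matchings. None of the proofs above uses their result.

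## References

Theorem numbers for [7] refer to the updated arXiv version.

1. T. Arsenyan and V. Jelínek, *Shape-Wilf equivalence for colored patterns*, arXiv:2611.41438 (2026).
2. J. Backelin, J. West and G. Xin, *Wilf-equivalence for singleton classes*, Adv. in Appl. Math. 38 (2007), 133–148.
3. J. Bloom and S. Elizalde, *Pattern avoidance in matchings and partitions*, Electron. J. Combin. 20(2) (2013), P5.
4. J. Bloom and D. Saracino, *A simple bijection between 231-avoiding and 312-avoiding placements*, arXiv:1110.2564.
5. W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, *Crossings and nestings of matchings and partitions*, Trans. Amer. Math. Soc. 359 (2007), 1555–1575.
6. A. Claesson, V. Jelínek, E. Jelínková and S. Kitaev, *Pattern avoidance in partial permutations*, arXiv:1005.2216.
7. V. Jelínek, *Dyck paths and pattern-avoiding matchings*, European J. Combin. 28 (2007), 202–213; updated version arXiv:math/0503327.
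8. R. Simion and F. W. Schmidt, *Restricted permutations*, European J. Combin. 6 (1985), 383–406.
9. Z. Stankova and J. West, *A new class of Wilf-equivalent permutations*, J. Algebraic Combin. 15 (2002), 271–290.
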